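\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\B}{\mathscr B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\newcommand{\Gum}{\mathsf G}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The maximal position of a branching random walk on ${\rm GL}(d,\R)$]{A strong Borel--Cantelli law for the maximal position of a branching random walk on the general linear group}
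\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G_u)$ be a branching random walk on ${\rm GL}(d,\R)$ in the boundary case with parameter $\alpha$. Let $M_n^x(A)$ be the largest value of $\log\|G_uv\|$ among the particles of generation $n$ whose direction lies in $A$. Grama, Mentemeier and Xiao proved that $M_n^x(A)/\log n\to-3/(2\alpha)$ in probability when the matrices have a density. We determine the almost sure behaviour. After a random shift, the sequence $\alpha M_n^x(A)+\frac32\log n$ visits any prescribed sequence of intervals, with lengths bounded below, as often as independent Gumbel variables would, up to a power-saving error. This gives an ergodic theorem and exact tests for the upper and lower envelopes, without monotonicity assumptions. For $d\ge2$ we need no density, only strong irreducibility and proximality. The same law holds for the coefficients, the operator norm and the spectral radius of $G_u$.
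\end{abstract}

\maketitle

\section{Introduction}

Let $V=\R^d$ with its Euclidean norm, $d\ge1$, and let $\G={\rm GL}(V)$. In a branching random walk on $\G$ every particle has a random family of children, each carrying a random matrix, and different families are independent and identically distributed. The position $G_u$ of a particle $u$ is the product of the matrices on its line of descent, the most recent one on the left. For a unit vector $v$ with direction $x=\R v$ in the projective space $\PP(V)$, and a Borel set $A\subseteq\PP(V)$, the directed maximal position is
\[
M_n^x(A)=\sup\{\log\|G_uv\|:\ |u|=n,\ G_u\cdot x\in A\}.
\]
In the boundary case with parameter $\alpha$, Grama, Mentemeier and Xiao \cite[Theorem 2.3]{GMX} proved that, on survival,
\begin{equation}\label{old}
M_n^x(A)/\log n\longrightarrow-3/(2\alpha)\quad\text{in probability}.
\end{equation}
They assume that the matrices have a density. They note that \eqref{old} does not hold almost surely and leave the almost sure behaviour open. Our aim is to determine it, and to do so without a density.

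Here is the main result in brief. Let $D^x$ be the limit of the derivative martingale, let $\Gum$ be the standard Gumbel law, and put $\xi_n=\alpha M_n^x(A)+\frac32\log n-\log(c_AD^x)$ for a suitable constant $c_A$. For every sequence of intervals $I_k$ with lengths bounded below, almost surely on survival,
\begin{equation}\label{new}
\#\{k\le n:\xi_k\in I_k\}=\Sigma_n+O(1+\Sigma_n^{1-\delta}),\qquad \Sigma_n=\sum_{k\le n}\Gum(I_k).
\end{equation}
The intervals may move arbitrarily far into either tail, so \eqref{new} governs both the typical and the exceptional values of the maximum. It implies \eqref{old}, and it holds for every model and every set $A$ covered by \cite[Theorem 2.3]{GMX}.

On the real line, the logarithmic correction is due to Hu and Shi \cite{HS} and Addario-Berry and Reed \cite{AR}, and the limit law to A\"id\'ekon \cite{Aid}. Almost sure fluctuations were found in \cite{HS} and studied further by A\"id\'ekon and Shi \cite{AS} and Hu \cite{Hu15,Hu16}. In particular, \cite{Hu15} gives an integral test for monotone upper envelopes. For branching Brownian motion and a fixed half-line, the leading term of \eqref{new} is the ergodic theorem conjectured by Lalley and Sellke \cite{LS} and proved by Arguin, Bovier and Kistler \cite{ABK}. For matrices, the derivative martingale and the Seneta--Heyde scaling are studied in \cite{GMX25}. We know of no earlier statement of \eqref{new}, even for $d=1$.

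The difficulty is that \eqref{new} requires the tail of the maximum with a rate of convergence, and hence conditioned local limit estimates with a rate under a changed measure. In \cite{GMX} the density is used to reverse time. Grama, Quint and Xiao \cite{GQX} proved a conditioned local limit theorem without density for the walk under its original law. We reverse time by means of operator norms, and obtain a rate from a cross-ratio argument in the spirit of Dolgopyat \cite{Dol}. To find the tail we linearise beyond an absorbing barrier, as Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} do for the Fisher--KPP equation, and we identify the constant by a Cauchy argument, following Bramson, Ding and Zeitouni \cite{BDZ}.

\section{The setup and main results}

\subsection{Notation and assumptions}
The particles form a Galton--Watson tree. We write $|u|$ for the generation of $u$, $u|k$ for its ancestor in generation $k$, $(\mathscr F_n)$ for the natural filtration, $N$ for the number of children of the root, and $\mathscr S$ for the event of survival. The matrices of siblings may be dependent. Let $\mu=\E\sum_{|u|=1}\delta_{G_u}$. This measure has mass $\E N$, and its convolution power $\mu^n$ is the intensity of $(G_u)_{|u|=n}$. Set
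\[
\mm(s)=\lim_{n\to\infty}\Big(\int\|g\|^s\mu^n(dg)\Big)^{1/n}.
\]
We use the following conditions.

\smallskip\noindent\textbf{A1.} $1<\E N<\infty$.

\smallskip\noindent\textbf{A2.} There is $\alpha>0$ with $\E\big(\sum_{|u|=1}\|G_u\|^\alpha(1+|\log\|G_u\||)\big)^2<\infty$, $\mm(\alpha)=1$ and $\mm'(\alpha)=0$.

\smallskip\noindent\textbf{A3.} If $d\ge2$, the semigroup generated by $\supp\mu$ preserves no finite union of proper nonzero subspaces (strong irreducibility) and contains a matrix with a simple dominant eigenvalue (proximality). If $d=1$, there is $a>0$ such that $|\int|g|^{\alpha+it}\mu(dg)|\le1-|t|^{-a}$ for all large $|t|$.

\smallskip
The hypotheses of \cite[Theorem 2.3]{GMX} imply these conditions. Indeed A1 and A2 are contained in them, and a density gives A3 by \cite[Lemma 3.8]{GMX}, or by the Riemann--Lebesgue lemma if $d=1$. We assume no moment of $\|g^{-1}\|$. By A1 and A2, $\int\|g\|^s\mu(dg)<\infty$ for $0\le s\le2\alpha$.

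For unit vectors $v,v'$ with directions $x,x'$, let $\dd(x,x')=\|v\wedge v'\|$ and
\[
P_z\varphi(x)=\int\|gv\|^z\varphi(g\cdot x)\,\mu(dg).
\]
The next statement is due to Guivarc'h and Le Page \cite[Theorem A and Theorem 2.6]{GL}. It is trivial for $d=1$.

\begin{proposition}\label{GLP}
Under A1--A3 there are a strictly positive $\min(1,\alpha)$-H\"older function $r$ and a probability measure $\nu_\alpha$ on $\PP(V)$ with $P_\alpha r=r$, $\nu_\alpha P_\alpha=\nu_\alpha$ and $\nu_\alpha(r)=1$. For continuous $\varphi$, $P_\alpha^n\varphi\to\nu_\alpha(\varphi)r$ uniformly. The support of $\nu_\alpha$ is that of the stationary measure $\nu$ of $\mu/\E N$, and it spans $V$.
\end{proposition}

Call a Borel set $A\subseteq\PP(V)$ \emph{admissible} if $\nu_\alpha(A)>0$ and at least one of the following holds:
\begin{itemize}
\item[(a)] $\nu_\alpha\{x:\dd(x,\partial A)\le\ee\}\le C\ee^c$ for some $c,C>0$ and all $\ee>0$;
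\item[(b)] some $\mu^m$ is not singular with respect to the Haar measure.
\end{itemize}
The whole space is always admissible, and so is a ball centred in $\supp\nu$, for almost every radius. If $\nu(A)>0=\nu(\partial A)$, then the interior of $A$ meets $\supp\nu$, so $\nu_\alpha(A)>0$. Hence, under the assumptions of \cite{GMX}, all the sets considered there are admissible.

We shall see in Lemma \ref{deriv} that
\[
D^x=\lim_{n\to\infty}\sum_{|u|=n}(-\alpha\log\|G_uv\|)\,\|G_uv\|^\alpha\,r(G_u\cdot x)
\]
exists almost surely, is finite, and is positive on $\mathscr S$. We write $\Gum(t)=\exp(-e^{-t})$, and also $\Gum$ for the corresponding law.

\subsection{Results for the maximal position}

\begin{theorem}\label{main}
Assume A1--A3 and let $A$ be admissible. There are constants $c_A>0$ and $\delta\in(0,1)$ with the following property. Let $x\in\PP(V)$ and
\[
\xi_n=\alpha M_n^x(A)+\tfrac32\log n-\log(c_AD^x).
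\]
Let $\Delta>0$, and let $(I_k)$ be deterministic intervals, bounded or not, each of which is empty or has length at least $\Delta$. Put $\Sigma_n=\sum_{k\le n}\Gum(I_k)$. Then, almost surely on $\mathscr S$,
\[
\sum_{k\le n}\one_{\{\xi_k\in I_k\}}=\Sigma_n+O\big(1+\Sigma_n^{1-\delta}\big).
\]
\end{theorem}

The implied constant is random. No monotonicity is required, either here or in the following consequences.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, each of the following holds almost surely on $\mathscr S$. The sequences are deterministic.
\begin{enumerate}
\item For an increasing sequence of integers $(n_k)$ and all $t\in\R$,
\[
\lim_{m\to\infty}\tfrac1m\#\{k\le m:\alpha M_{n_k}^x(A)+\tfrac32\log n_k\le t\}=\exp(-c_AD^xe^{-t}).
\]
\item For real $(t_n)$, we have $\alpha M_n^x(A)\ge t_n$ infinitely often if and only if $\sum n^{-3/2}e^{-t_n}=\infty$. If this series diverges and its terms tend to $0$, the number of such generations up to $n$ is asymptotic to $c_AD^x\sum_{k\le n}k^{-3/2}e^{-t_k}$.
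\item For positive $(\lambda_n)$, we have $\xi_n\le-\log\lambda_n$ infinitely often if and only if $\sum e^{-\lambda_n}=\infty$.
\end{enumerate}
In particular,
\begin{gather}
\limsup_{n\to\infty}\frac{\alpha M_n^x(A)+\frac12\log n}{\log\log n}=1,\label{up}\\
\liminf_{n\to\infty}\big(\alpha M_n^x(A)+\tfrac32\log n+\log\log n\big)=\log(c_AD^x).\label{low}
\end{gather}
\end{corollary}

Taking expectations in (1) along arbitrary subsequences shows that $\alpha M_n^x(A)+\frac32\log n$ converges in law given $\mathscr S$. This contains \eqref{old}.

Our second theorem concerns the other quantities treated in \cite[Theorem 2.5]{GMX}.

\begin{theorem}\label{norms}
Assume A1--A3. Let $\Phi(g)$ be $|f(gv)|$, with $f\in V^*$ and $v\in V$ nonzero, or $\|g\|$, or the spectral radius of $g$. There is a random variable $D^\Phi$, finite and positive on $\mathscr S$, such that the conclusion of Theorem \ref{main} holds for
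\[
\xi_n=\alpha\max_{|u|=n}\log\Phi(G_u)+\tfrac32\log n-\log D^\Phi .
\]
\end{theorem}

\begin{remark}
Proximality cannot be dropped. Multiply the steps of a one-dimensional model satisfying A1--A3 by a fixed $2\times2$ matrix $J$ that is conjugate to an irrational rotation but is not orthogonal. The resulting model is strongly irreducible. Its maximum differs from the one-dimensional maximum by $\log\|J^nv\|$, which is bounded and does not converge. So the limit in Corollary \ref{cor}(1) depends on the subsequence.
\end{remark}

\begin{remark}
For $d=1$, \eqref{low} disagrees with \cite[Theorem 1.1]{Hu16}, where the order is stated to be $\log\log\log n$. That paper also states deviation bounds that hold simultaneously for all generations in $[n,2n]$. Such bounds are already incompatible with the ergodic theorem in Corollary \ref{cor}(1), whose Brownian analogue is proved in \cite{ABK}. We use no result of \cite{Hu16}.
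\end{remark}

\section{Preliminaries}

Conditions A1--A3 are in force from now on. The constants $c,C>0$ and $\rho\in(0,1)$ may change from line to line. They do not depend on the starting vector unless this is stated.

\subsection{A change of measure and the many-to-one formula}
We now allow any starting vector $v\ne0$, write $\PP_v$ and $\E_v$ accordingly, and put $v_u=G_uv$. Set
\[
U(v)=-\alpha\log\|v\|,\qquad r(v)=\|v\|^\alpha r(\R v)\asymp e^{-U(v)} .
\]
We identify $\pm v$ with the pair $(x,y)=(\R v,U(v))$. Since $\int r(gv)\mu(dg)=r(v)$, summing over a basis gives
\begin{equation}\label{bdd}
\sup_n\int\|g\|^\alpha\mu^n(dg)<\infty .
\end{equation}
Let $\Q_v$ be the law under which $(g_1,\dots,g_n)$ has density $r(v_n)/r(v)$ with respect to $\mu^{\otimes n}$, where $v_n=g_n\cdots g_1v$. We denote the expectation by $\Q_v[\cdot]$ and write $v_n=(X_n,U_n)$. The law of $(X_n,U_n-U_0)_n$ depends only on $x$, and $\pi=r\nu_\alpha$ is invariant for $(X_n)$. Induction on $n$ gives the many-to-one formula (cf.\ \cite{GMX}): for $f\ge0$,
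\begin{equation}\label{mto}
\E_v\sum_{|u|=n}r(v_u)f(v_{u|0},\dots,v_u)=r(v)\,\Q_v[f(v_0,\dots,v_n)].
\end{equation}

To reverse time, put $R(B)=\int\|Bw\|^\alpha\nu_\alpha(dx)$ for a matrix $B$, where $w$ is a unit vector in $x$. Then $R(B)\asymp\|B\|^\alpha$ because $\supp\nu_\alpha$ spans $V$, and $\int R(Bh)\mu(dh)=R(B)$. Let $\Q^*$ be the law under which $(h_1,\dots,h_n)$ has density $R(B_n)$ with respect to $\mu^{\otimes n}$, where $B_n=h_1\cdots h_n$. Put $U_n^*=\alpha\log\|B_n\|$. Both chains have increments with exponential moments:
\begin{equation}\label{expm}
\Q_v\big[e^{|U_1-U_0|/2}\big]+\Q^*\big[e^{|U^*_{n+1}-U^*_n|/2}\,\big|\,B_n\big]\le C\int(\|g\|^{\alpha/2}+\|g\|^{3\alpha/2})\mu(dg)<\infty .
\end{equation}

Let $\gamma=\min(1,\alpha/4)$ and $\omega(g)=\|\wedge^2g\|/\|g\|^2$, with $\omega=0$ if $d=1$. The next proof adapts the martingale argument of Guivarc'h and Raugi \cite{GR}.

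\begin{lemma}\label{contr}
$\int\|g\|^\alpha\omega(g)^\gamma\mu^n(dg)\le C\rho^n$.
\end{lemma}

\begin{proof}
The left side is submultiplicative in $n$ and is at most $C\Q^*[\omega(B_n)^\gamma]$. It is therefore enough to show that $\omega(B_n)\to0$ in probability. For $B\ne0$ let
\[
\mathsf T(B)=R(B)^{-1}\int\|Bw\|^\alpha\,{\rm pr}_{Bw}\,\nu_\alpha(dx),
\]
where ${\rm pr}_w$ is the orthogonal projection on $\R w$. This function is bounded, continuous and scale invariant, and $\mathsf T(B)$ has the same rank as $B$. As $\nu_\alpha P_\alpha=\nu_\alpha$, the sequence $\mathsf T(B_n)$ is a martingale, and it converges. Hence the continuous functions
\[
\delta_k(B)=\int\frac{R(Bh)}{R(B)}\,\|\mathsf T(Bh)-\mathsf T(B)\|\,\mu^k(dh)
\]
satisfy $\Q^*[\delta_k(B_n)]\to0$. Every limit law of $B_n/\|B_n\|$ is thus carried by matrices $B$ such that $\mathsf T(Bh)=\mathsf T(B)$ for all $h$ in the semigroup generated by $\supp\mu$. Take $h=ag^i$, where $g$ is proximal with dominant eigenvector $e$, and $a$ is chosen by irreducibility so that $Bae\ne0$. Letting $i\to\infty$ shows that $\mathsf T(B)$, and hence $B$, has rank one.
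\end{proof}

\subsection{Spectral gap and martingale approximation}
Let $\B$ be the space of complex $\gamma$-H\"older functions on $\PP(V)$, with seminorm $[\varphi]$ and norm $\|\varphi\|_\infty+[\varphi]$. For real $t$ put $Q_t\varphi=r^{-1}P_{\alpha-i\alpha t}(r\varphi)$, so that
\[
Q_t^n\varphi(x)=\Q_v\big[e^{it(U_n-U_0)}\varphi(X_n)\big].
\]

\begin{lemma}\label{gap}
\textup{(1)} There is $C_0\ge1$ such that, for all $t$, $n$ and $\varphi\in\B$,
\begin{equation}\label{DF}
[Q_t^n\varphi]\le C_0(1+|t|)\|\varphi\|_\infty+C_0\rho^n[\varphi].
\end{equation}
\textup{(2)} The function $\mm$ extends holomorphically near $\alpha$. There is $t_0>0$ such that, in operator norm on $\B$ and for $|t|\le t_0$,
\[
Q_t^n=\mm(\alpha-i\alpha t)^n\big(\pi+O(|t|)\big)+O(\rho^n).
\]
\textup{(3)} There are a real function $\theta\in\B$ and a bounded function $\theta^*$ on $\G$ such that $U_n+\theta(X_n)$ is a $\Q_v$-martingale and $U_n^*+\theta^*(B_n)$ is a $\Q^*$-martingale.
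\end{lemma}

\begin{proof}
Let $s=\Re z\in[\alpha/2,2\alpha]$. Take unit vectors $v\in x$, $v'\in x'$ with $\|v-v'\|\le2\dd(x,x')$, and suppose $a=\|gv\|\le a'=\|gv'\|$. Then
\[
|a^z-(a')^z|\le|z|\gamma^{-1}\|g\|^{s-\gamma}(a'-a)^\gamma,\qquad \dd(g\cdot x,g\cdot x')\le a^{-2}\|\wedge^2g\|\,\dd(x,x').
\]
Since $s\ge2\gamma$, the function $\varphi_g(x)=\|gv\|^z\varphi(g\cdot x)$ satisfies
\begin{equation}\label{point}
[\varphi_g]\le C|z|\,\|g\|^s\|\varphi\|_\infty+\|g\|^s\omega(g)^\gamma[\varphi].
\end{equation}
Integrate against $\mu^n$ with $s=\alpha$. Then \eqref{bdd}, Lemma \ref{contr} and $r,1/r\in\B$ give \eqref{DF}.

By Proposition \ref{GLP} and the Arzel\`a--Ascoli theorem, $\|Q_0^n\varphi-\pi(\varphi)\|_\infty\to0$ uniformly on the unit ball of $\B$. Applying \eqref{DF} to $Q_0^n\varphi-\pi(\varphi)$ gives $\|Q_0^{2n}-\pi\|\to0$. So $P_\alpha$ has a spectral gap, with simple dominant eigenvalue $1$. By \eqref{point}, $z\mapsto P_z$ is locally bounded in operator norm near $\alpha$. It is holomorphic because each $P_z\varphi(x)$ is. Analytic perturbation theory \cite{HH} provides a holomorphic eigenvalue, eigenfunction $r_z$ and eigenfunctional $\nu_z$, all real for real $z$. For real $s$ the eigenvalue is $\mm(s)$, since $\|P_s^n1\|_\infty\asymp\int\|g\|^s\mu^n(dg)$. This proves (2).

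Put $r_s(v)=\|v\|^sr_s(\R v)$ and $R_s(B)=\nu_s(x\mapsto\|Bw\|^s)$. Then
\[
\int r_s(gv)\mu(dg)=\mm(s)r_s(v),\qquad\int R_s(Bh)\mu(dh)=\mm(s)R_s(B).
\]
By homogeneity, \eqref{point} and Cauchy's estimate, we have $\partial_sr_s(v)=r_s(v)\log\|v\|+O(\|v\|^s)$ and $\partial_sR_s(B)=R_s(B)\log\|B\|+O(\|B\|^s)$. We may thus differentiate both identities at $s=\alpha$. Since $\mm'(\alpha)=0$, the processes $-\alpha(\partial_sr_s/r_s)(v_n)$ and $\alpha(\partial_sR_s/R_s)(B_n)$, taken at $s=\alpha$, are the martingales in (3).
\end{proof}

Burkholder's inequality and \eqref{expm} now give, for $p\ge2$,
\begin{equation}\label{burk}
\Q_v|U_n-U_0|^p\le C_pn^{p/2}.
\end{equation}

\subsection{The perturbed operators at large frequencies}
For the unchanged measure on split semisimple groups, much stronger bounds than the following are due to Li \cite{Li}. The weak bound that we need has a short proof.

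\begin{lemma}\label{dolg}
For every $t_1>0$ there are $a,C>0$ such that $\|Q_t^n\|_{\B\to\B}\le CT\exp(-nT^{-a})$ for all $n$ and $|t|\ge t_1$, where $T=2+|t|$.
\end{lemma}

\begin{proof}
For $d=1$ this follows from A3, since $|Q_t|=1$ for one $t\ne0$ would imply the same for all its multiples. Let $d\ge2$ and $\|\varphi\|_t=\max\{\|\varphi\|_\infty,[\varphi]/(4C_0T)\}$. We shall find $n_1\le C\log T$ with $C_0\rho^{n_1}\le1/4$ such that
\begin{equation}\label{goal}
\|Q_t^{n_1}\varphi\|_\infty\le1-T^{-C}\quad\text{whenever }\|\varphi\|_t\le1 .
\end{equation}
By \eqref{DF} we then also have $[Q_t^{n_1}\varphi]\le2C_0T$. Hence $\|Q_t^{n_1}\|_t\le1-T^{-C}$, and the lemma follows by iteration.

\emph{A family of words.} Choose a proximal $g\in\supp\mu^{m_0}$. Its normalised powers converge to a projection $P:w\mapsto f(w)e$. The semigroup generated by $\supp\mu^{m_0}$ is still strongly irreducible, on $V$ and on $V^*$, so none of its nonzero orbits lies in a union of two hyperplanes. It therefore contains $a_1,\dots,a_d,b_1,\dots,b_d$ such that $(a_le)$ is a basis of $V$, $(f\circ b_k)$ is a basis of $V^*$, and all $f(a_le)$ and $f(b_ke)$ are nonzero. Replacing $a_l$ by $a_lg^j$ and $b_k$ by $g^{j'}b_k$, we may assume that they all lie in $\supp\mu^m$ for one $m$.

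Fix a small $\ee>0$. If $\mathcal U$ is a small enough neighbourhood of a high power $g^{i_0}$, then every product $h$ of $i\ge1$ elements of $\mathcal U$ satisfies
\begin{equation}\label{cone}
h/\|h\|\text{ is within $\ee$ of }\pm P/\|P\|,\qquad C^{-i}\le\omega(h)\le2^{-i}.
\end{equation}
This is the usual cone argument. A matrix close to $P$ maps a fixed cone around $e$ into a narrow one, changes $|f|$ on it by a factor close to $1$, and has a small exterior square; the same holds for transposes. The lower bound follows from $\omega(h)\ge(\|h\|\|h^{-1}\|)^{-1}$.

Given a unit vector $v\in x$, choose $k_0$ with $|f(b_{k_0}v)|\ge c$. Let $a_l',b_k',b'$ be within $\ee$ of $a_l,b_k,b_{k_0}$, and let $h',h,h''$ be products of $1$, $i$, $L$ elements of $\mathcal U$ respectively, where $i\le L$. Consider the $d^2$ words
\[
W_{kl}=h''\,b_k'\,h\,a_l'\,h'\,b',
\]
which all have length $n_1=3m+i_0m_0(1+i+L)$.

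\emph{A cross-ratio.} Write $h''w=\|h''\|\big(f''(w)e''+O(2^{-L}\|w\|)\big)$ with $e'',f''$ of norm one, and put $z_{kl}=f''(b_k'ha_l'h'b'v)$. For small $\ee$ and large $L$, \eqref{cone} shows that $|z_{kl}|\asymp\|h\|$. It also shows that the matrix $(z_{kl})$ is $h$ multiplied on each side by a bounded matrix with bounded inverse. Hence
\[
W_{kl}v=\|h''\|z_{kl}\big(e''+O(2^{-L})\big),
\]
and some $2\times2$ minor of $(z_{kl})$ has modulus $\asymp\|\wedge^2h\|$. For the corresponding indices,
\[
\Big|\frac{z_{kl}z_{k'l'}}{z_{kl'}z_{k'l}}-1\Big|\asymp\omega(h).
\]
Let $\varsigma$ be $-\alpha t$ times the logarithm of this cross-ratio. Taking $i=\lceil C_1\log T\rceil$ with $C_1$ large, we get $T^{-C_2}\le|\varsigma|\le1$.

Let $\|\varphi\|_t\le1$ and $\Psi(W)=\|Wv\|^{-i\alpha t}\varphi(W\cdot x)$. Then
\[
\Psi(W_{kl})\Psi(W_{k'l'})\overline{\Psi(W_{kl'})\Psi(W_{k'l})}=|\varphi(\R e'')|^4e^{i\varsigma}+O(T2^{-\gamma L}).
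\]
With $L=\lceil C_3\log T\rceil$ and $C_3$ large, this number is at distance at least $T^{-C_2}/2$ from $1$. So for every $\zeta$ of modulus one,
\begin{equation}\label{sep}
\textstyle\sum_{k,l}|\Psi(W_{kl})-\zeta|^2\ge T^{-2C_2}/64 .
\end{equation}

\emph{Conclusion.} Write $Q_t^{n_1}\varphi(x)=\zeta|Q_t^{n_1}\varphi(x)|$ with $|\zeta|=1$. Since $|\Psi|\le1$,
\[
1-|Q_t^{n_1}\varphi(x)|\ge\frac12\int|\Psi(W)-\zeta|^2\,\frac{r(Wv)}{r(v)}\,\mu^{n_1}(dW).
\]
Choose all the factors above independently, according to the normalised restrictions of $\mu^m$ and $\mu^{i_0m_0}$ to their neighbourhoods. For each $(k,l)$ the last integral is at least $C^{-L}\E|\Psi(W_{kl})-\zeta|^2$. Summing over $(k,l)$ and using \eqref{sep} proves \eqref{goal}.
\end{proof}

Put $\sigma^2=\alpha^2\mm''(\alpha)$, so that $\mm(\alpha-i\alpha t)=1-\sigma^2t^2/2+O(|t|^3)$. We have $\sigma^2>0$. Otherwise Lemma \ref{gap}(2) and \eqref{burk} give $(U_n-U_0)/\sqrt n\to0$ in $L^2$ when $X_0$ has law $\pi$. The stationary martingale differences of $U_n+\theta(X_n)$ then vanish. So $|Q_1^ne^{i\theta}|=1$ holds $\pi$-almost everywhere, contrary to Lemma \ref{dolg}. Decreasing $t_0$, we may assume that $|\mm(\alpha-i\alpha t)|\le e^{-ct^2}$ for $|t|\le t_0$.

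The next lemma is needed only for sets that are admissible through (b).

\begin{lemma}\label{feller}
Under \textup{(b)}, for every measurable $f:\PP(V)\times\R\to[-1,1]$, $j\ge1$, $v=(x,y)$ and $v'=(x',y)$,
\[
\big|\Q_v[f(v_j)]-\Q_{v'}[f(v_j)]\big|\le C\big(j\,\dd(x,x')^\gamma+\rho^j\big).
\]
\end{lemma}

\begin{proof}
A convolution of bounded compactly supported densities is continuous. So $\mu^{2m}=\mu'+\mu''$, where $\mu''\ge0$ and $\mu'\ne0$ has a smooth nonnegative compactly supported density. Group the steps in blocks of $2m$, and decompose according to the first block drawn from $\mu'$. The term with no such block is $O(\rho^j)$. Each other term has the form
\[
r(v)^{-1}\int\Psi(hv)\,(\mu'')^i(dh),\qquad\Psi(w)=\int(rf_i)(gw)\,\mu'(dg),\quad|f_i|\le1 .
\]
If $\|w-w'\|\le\|w\|/2$, then $w'=kw$ with $\|k-{\rm Id}\|=\|w-w'\|/\|w\|$. The change of variable $g\mapsto gk$ gives
\[
|\Psi(w)-\Psi(w')|\le C\|w-w'\|^\gamma\max(\|w\|,\|w'\|)^{\alpha-\gamma},
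\]
and this bound is trivial for other $w,w'$. By \eqref{bdd}, each term varies by at most $C\dd(x,x')^\gamma$.
\end{proof}

\section{Conditioned local limit theorems}

Let $\tau_b=\inf\{j\ge0:U_j<b\}$ and $\psi_n(y)=\min\{1+y,\sqrt{n+1}\}\,(n+1)^{-3/2}$. We keep the notation $y=U(v)$.

\subsection{Upper bounds}
Let $I$ be an interval of length one. Majorise $\one_I$ by a nonnegative function whose Fourier transform is supported in $[-t_0,t_0]$. Lemma \ref{gap}(2) gives
\begin{equation}\label{conc}
\Q_v(U_n\in I)\le C/\sqrt n .
\end{equation}
More generally, for $B\in\G$,
\begin{equation}\label{conc2}
\int\|Bgv\|^\alpha\one_{\{U(Bgv)\in I\}}\mu^n(dg)\le C\|B\|^\alpha\|v\|^\alpha/\sqrt n .
\end{equation}
To see this, split according to the integer part $i\ge0$ of $\alpha\log(\|B\|\|gv\|/\|Bgv\|)$. On the $i$-th piece, $\|Bgv\|^\alpha\le e^{-i}\|B\|^\alpha\|gv\|^\alpha$ and $U(gv)$ lies in a fixed interval of length two, so \eqref{conc} applies. Moreover $\|Bg\|\le\sqrt d\,\|Bge_i\|$ for some vector $e_i$ of the standard basis. So \eqref{conc2} also gives $\Q^*(U^*_{j+n}\in I\mid B_j)\le C/\sqrt n$.

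\begin{lemma}\label{mart}
Let $(Y_j)$ be a martingale with $Y_0=y\ge0$. Suppose that, given the past at any time $j$, the mean of $e^{|Y_{j+1}-Y_j|/2}$ is at most $C$, and $Y_{j+n}$ falls in any given unit interval with probability at most $C/\sqrt n$. Then $\tau=\inf\{j:Y_j<0\}$ satisfies $\PP(\tau>n)\le C'(1+y)/\sqrt n$, where $C'$ depends only on $C$.
\end{lemma}

\begin{proof}
Passing to $(Y_{n_0j})_j$, we may assume that each increment $\zeta$ satisfies $|\zeta|\ge1$ with conditional probability at least $1/2$. Its conditional mean is zero, so the conditional mean of $e^{-\zeta/4}$ is at least $1+c$. Let $f(t)=t+a-e^{-t/4}$ with $a\ge1$. Then $\ee_a=\sup_tf(t)_-e^{t/2}$ tends to $0$ as $a\to\infty$. For $t\ge0$ and $a$ large, the conditional mean of $f(t+\zeta)_+$ is at most
\[
f(t)-ce^{-t/4}+C\ee_ae^{-t/2}\le f(t).
\]
So $f(Y_{n\wedge\tau})_+$ is a supermartingale, and $\E[Y_n;\tau>n]\le y+a$. Distinguishing whether $Y_{2n}\ge\ee\sqrt n$, we get
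\[
\PP(\tau>2n)\le\frac{y+a}{\ee\sqrt n}+C(\ee+n^{-1/2})\,\PP(\tau>n).
\]
The last coefficient is at most $1/2$ for small $\ee$ and large $n$. Induction along powers of two finishes the proof.
\end{proof}

\begin{lemma}\label{ballot}
For $y,z,b\ge0$ and $n\ge0$,
\begin{align}
\Q_v(\tau_0>n)&\le C(1+y)/\sqrt{n+1},\label{B1}\\
\Q_v(\tau_0>n,\ U_n\in[z,z+1])&\le C(1+z)\psi_n(y),\label{B2}\\
\Q_v(\tau_0=n,\ U_n<-b)&\le Ce^{-b/2}\psi_n(y).\label{B3}
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{mart} applies to both martingales of Lemma \ref{gap}(3), shifted by constants. This gives \eqref{B1} and
\begin{equation}\label{rev}
\Q^*\big(\min_{j\le m}U_j^*\ge-z-1\big)\le C(1+z)/\sqrt m .
\end{equation}
For \eqref{B2} let $n\ge3$, $m=\lfloor n/3\rfloor$ and $B_j=g_n\cdots g_{n-j+1}$. On the event in question, $\alpha\log\|B_j\|\ge U_{n-j}-U_n\ge-z-1$ for $j\le m$. Condition on the first $m$ steps, and integrate out the middle $n-2m$ steps by \eqref{conc2} with $B=B_m$. The probability is then at most
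\[
\Q_v(\tau_0>m)\,\frac C{\sqrt n}\int\|B_m\|^\alpha\one_{\{\min_{j\le m}\alpha\log\|B_j\|\ge-z-1\}}\,d\mu^{\otimes m}.
\]
Now use \eqref{B1} and \eqref{rev}. Finally, \eqref{B3} follows from \eqref{B2} at time $n-1$ and \eqref{expm}.
\end{proof}

\subsection{An effective conditioned local limit theorem}
Let $\phi_n$ be the centred normal density of variance $\sigma^2n$. Let $\mathscr C(L)$ be the set of $f:\PP(V)\times\R\to[-1,1]$ that are $L$-Lipschitz in the second variable and satisfy $[f(\cdot,z)]\le e^L$ for all $z$.

\begin{proposition}\label{cllt}
There is $\kappa\in(0,1/24]$ such that, uniformly in $f\in\mathscr C(n^\kappa)$ and in $v$ with $y\ge0$,
\[
\Q_v[f(v_n);\tau_0>n]=\iint_{z>0}f(x',z)\big(\phi_n(y-z)-\phi_n(y+z)\big)\,\pi(dx')\,dz+O(n^{-\kappa}).
\]
\end{proposition}

\begin{proof}
Let $a$ be given by Lemma \ref{dolg} for $t_1=t_0$, and put $\kappa_0=\min(1/8,1/(4a))$. We first show that, for $f\in\mathscr C(n^{\kappa_0})$ and every $v$,
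\begin{equation}\label{llt}
\Q_v[f(v_n)]=\iint f(x',z)\phi_n(z-y)\,\pi(dx')\,dz+O(n^{-\kappa_0}).
\end{equation}
Multiply $f$ by a $1$-Lipschitz cutoff of $\{|z-y|\le n^{1/2+\kappa_0}\}$. Then convolve it in $z$, at scale $n^{-2\kappa_0}$, with a Schwartz probability density whose Fourier transform is supported in $[-1,1]$. By \eqref{burk}, both sides of \eqref{llt} change by $O(n^{-\kappa_0})$. The Fourier transform $\hat f_t$ of the new function in $z$ vanishes for $|t|>n^{2\kappa_0}$. It satisfies $\|\hat f_t\|_\infty\le S$ and $[\hat f_t]\le S\exp(n^{\kappa_0})$, where $S=Cn^{1/2+\kappa_0}$. By Fourier inversion,
\[
\Q_v[f(v_n)]=\frac1{2\pi}\int e^{ity}Q_t^n\hat f_t(x)\,dt .
\]
Let $n_1=\lceil n^{2\kappa_0}\rceil$ and $\varphi_t=Q_t^{n_1}\hat f_t$. By \eqref{DF}, $\|\varphi_t\|_\B\le CS(1+|t|)$. By invariance of $\pi$, $\pi(\varphi_t)=\pi(\hat f_t)+O(Sn_1|t|)$. For $|t|\le t_0$, Lemma \ref{gap}(2) therefore gives
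\[
\big|Q_t^{n-n_1}\varphi_t(x)-e^{-n\sigma^2t^2/2}\pi(\hat f_t)\big|\le CS\big((n_1|t|+n|t|^3)e^{-cnt^2}+\rho^{n}\big).
\]
The integral of the right side is $O(Sn_1/n)=O(n^{-\kappa_0})$. For $t_0<|t|\le n^{2\kappa_0}$, both terms on the left are $O(e^{-c\sqrt n})$, the first by Lemma \ref{dolg}. This proves \eqref{llt}.

Now let $\kappa=\kappa_0/3$ and $f\in\mathscr C(n^\kappa)$. By \eqref{conc}, at a cost $O(n^{-1/6})$ we may assume that $f\in\mathscr C(2n^\kappa)$ vanishes for $z\le n^{1/3}$. Put $\tilde f(x,z)=f(x,z)-f(x,-z)$ and $\tau=\tau_0$. Then
\[
\Q_v[f(v_n);\tau>n]=\Q_v[\tilde f(v_n)]-\Q_v[\tilde f(v_n);\tau\le n].
\]
By \eqref{llt}, the first term on the right gives the claimed main term. By \eqref{expm}, the event $\{\tau\le n,\ |U_\tau|>n^{1/8}\}$ has probability $O(1/n)$. It remains to bound $\Q_w[\tilde f(v_m)]$ for $|U(w)|\le n^{1/8}$ and $m\le n$. If $m\ge\sqrt n$, then \eqref{llt} applies at time $m$. As $\tilde f$ is odd in $z$, it gives $O(n^{1/8}m^{-1/2}+m^{-\kappa_0})=O(n^{-\kappa})$. If $m<\sqrt n$, Chebyshev's inequality gives $O(mn^{-2/3})=O(n^{-1/6})$.
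\end{proof}

\section{The tail of the maximal position}\label{sectail}

Fix a seminorm $F\le\|\cdot\|$ on $V$ and a set $A$. We assume either that $F=\|\cdot\|$ and $A$ is admissible, or that $F\ne0$ and $A=\PP(V)$. Call a particle $u$ \emph{$l$-high} if $\alpha\log F(v_u)\ge-l$ and $\R v_u\in A$. This implies $U(v_u)\le l$. Put $\underline U(u)=\min_{j\le|u|}U(v_{u|j})$. For $b\ge0$ define
\begin{align*}
H_n(l)&=\{\text{some $u$ with $|u|=n$ is $l$-high}\},\\
H_n^b(l)&=\{\text{some $u$ with $|u|=n$ is $l$-high and has }\underline U(u)\ge l-b\},\\
Z_n^b(l)&=\#\{u:|u|=n,\ U(v_u)\le l,\ \underline U(u)\ge l-b\}\ \ge\ \one_{H_n^b(l)} .
\end{align*}
We omit $l$ when it is $0$. Replacing $v$ by $e^{l/\alpha}v$ reduces level $l$ to level $0$; this multiplies $r(v)$ by $e^l$ and replaces $y$ by $y-l$. Our object is
\[
q_n(v)=q_n(x,y)=\PP_v(H_n)/r(v).
\]

\subsection{First and second moments}
By \eqref{mto} and \eqref{B2}, for $y\ge-b$,
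\begin{equation}\label{first}
\E_vZ_n^b\le Cr(v)\,\Q_v[e^{U_n};\tau_{-b}>n,\ U_n\le0]\le C(1+b)r(v)\psi_n(y+b).
\end{equation}
Let $m\le n$ and $a\in\R$. A union bound over the first ancestor with $U<a$ gives
\begin{equation}\label{pass}
\PP_v\big(\text{some $0$-high $u$ with $|u|=n$ has }\underline U(u|m)<a\big)\le r(v)\,\Q_v[q_{n-\tau_a}(v_{\tau_a});\tau_a\le m].
\end{equation}

\begin{lemma}\label{crude}
Put $L_n=\log(n+2)$. For all $v$, $n\ge0$ and $b\ge0$,
\begin{gather}
q_n(v)\le C\min\{e^y,\ L_n\psi_n(y_++L_n)\},\label{Q1}\\
\PP_v(H_n\setminus H_n^b)\le Cr(v)(n+1)^{-3/2}\big(y_+e^{-b/4}+L_n^2\big).\label{Q2}
\end{gather}
Moreover $q_n(v)\le C_p(\sqrt n/y)^p$ for $y>0$ and $p\ge2$.
\end{lemma}

\begin{proof}
Clearly $q_n(v)\le1/r(v)\le Ce^y$. So \eqref{pass} gives $\PP_v(H_n\setminus H_n^b)\le Ce^{-b}r(v)$. Adding \eqref{first}, with $b=2L_n$, proves \eqref{Q1}.

For \eqref{Q2} use \eqref{pass} with $a=-b$ and $m=n$. By \eqref{Q1}, the event $\{\tau_{-b}\le n/2\}$ contributes at most $Cr(v)L_n^2(n+1)^{-3/2}$. By \eqref{B3} and \eqref{Q1}, the rest contributes at most
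\[
Cr(v)(1+y_++b)(n+1)^{-3/2}\sum_{i\ge0}\min\{e^{-b},L_i^2(i+1)^{-3/2}\}.
\]
The sum is $O(e^{-b/4})$, because $\min(s,t)\le s^{1/4}t^{3/4}$. The last assertion follows from $q_n(v)\le C\Q_v(U_n\le0)$ and \eqref{burk}.
\end{proof}

The function $\chi(t)=(1+|t|)e^{-t}$ is nonincreasing and satisfies $\chi(s+t)\le\chi(s)\chi(t)$. Also $U(gv)\ge U(v)-\alpha\log\|g\|$. Hence A2 gives
\begin{equation}\label{sib}
\E_v\Big(\sum_{|u|=1}\chi(U(v_u)+b)\Big)^2\le C\chi(y+b)^2 .
\end{equation}
By \eqref{mto} and \eqref{B2}, for $y\ge-b$,
\begin{equation}\label{anc}
\E_v\sum_{|z|=j}\chi(U(v_z)+b)^2\one_{\{\underline U(z)\ge-b\}}\le Ce^{-b}r(v)\psi_j(y+b).
\end{equation}

\begin{lemma}\label{pair}
Let $1\le n\le m$, $b\ge0$, $l,l'\in\R$ and $l^*=\max(l,l')$. Then
\[
\E_v\big[Z_n^b(l)Z_m^b(l')\big]\le Ce^{2b+l^*}r(v)\big(1+(y-l^*)_+\big)\,n^{-3/2}(m-n+1)^{-3/2}.
\]
\end{lemma}

\begin{proof}
We may assume $l^*=0$ and $y\ge-b$. By \eqref{first} and monotonicity of $\chi$, for every $w$, $i\ge0$ and $l\le0$,
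\[
\E_wZ_i^b(l)\le C(1+b)e^b(i+1)^{-3/2}\chi(U(w)+b).
\]
Sort the pairs counted by the product according to their last common ancestor $z$, with $|z|=j\le n$. Necessarily $\underline U(z)\ge-b$. If $j<n$, apply the last bound to two distinct children of $z$ and use \eqref{sib}. If $j=n$, apply it to $z$ itself, with $i=0$ and $i=m-n$. By \eqref{anc} the expectation is at most
\[
C(1+b)^2e^br(v)(1+y+b)\sum_{j=0}^n(j+1)^{-3/2}(n-j+1)^{-3/2}(m-j+1)^{-3/2}.
\]
The sum is at most $Cn^{-3/2}(m-n+1)^{-3/2}$.
\end{proof}

\subsection{Asymptotics with a polynomial rate}

\begin{proposition}\label{tail}
There are $c_A=c_A(F)>0$ and $\beta\in(0,1/100)$ such that, for all $v$ and $n\ge1$,
\[
\big|q_n(v)-c_A\,n^{-3/2}\,y_+\,e^{-y^2/(2\sigma^2n)}\big|\le Cn^{-1-\beta}.
\]
The constants $C$ and $\beta$ do not depend on $F$.
\end{proposition}

\begin{proof}
Let $n$ be large. Put $\delta_0=\kappa/6$, $\ell=\log^2n$ and $\ee=n^{-3\delta_0}$, and take an integer $k\in[n^{1-2\delta_0},n^{1-\delta_0}]$. By \eqref{Q1}, the quantity $\Theta=Ck^{-1}\log n$ bounds $q_i$ for $k/2\le i\le k$. Also by \eqref{Q1}, the estimate is trivial for $y<\ell$.

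\smallskip\emph{Step 1: linearisation.} We claim that for $1\le m<n'\le n$ and $y\ge\ell$,
\begin{equation}\label{lin}
q_{n'}(v)=\Q_v[q_{n'-m}(v_m);\tau_\ell>m]+O\big((n'-m)^{-3/2}\log^3n\big).
\end{equation}
For $|w|=m$, let $E_w$ be the event that $\underline U(w)\ge\ell$ and $w$ has a $0$-high descendant in generation $n'$. By \eqref{pass} and \eqref{Q1}, the probability of $H_{n'}\setminus\bigcup_wE_w$ is at most $Cr(v)(n'-m)^{-3/2}\log^3n$. The mean of $\sum_w\one_{E_w}$ is $r(v)$ times the main term in \eqref{lin}. Since $q_i\le C$, a decomposition at the last common ancestor and A2 give
\[
\E_v\sum_{w\ne w'}\one_{E_w\cap E_{w'}}\le C\sum_{j<m}\E_v\sum_{|z|=j}r(v_z)^2\one_{\{U(v_z)\ge\ell\}}\le Cne^{-\ell}r(v).
\]
Bonferroni's inequalities now yield \eqref{lin}.

\smallskip\emph{Step 2: regularity.} We claim that for all $y\in\R$,
\begin{equation}\label{reg}
q_k(x',y+s)\le q_k(x,y)+C\Theta\ee\qquad\text{if }\dd(x,x')\le e^{-\ell}\text{ and }s\in[\ee,3\ee].
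\end{equation}

Suppose first that (a) holds, which includes the case $A=\PP(V)$. Represent $(x,y)$ and $(x',y)$ by $v$ and $v'$ with $\|v-v'\|\le2e^{-\ell}\|v\|$. By \eqref{bdd}, outside an event of probability $Cr(v)e^{-\alpha\ell/2}$, every $|u|=k$ has $\|G_u\|\|v\|\le e^{\ell/2}$, and so $\|G_u(v-v')\|\le\ee'=2e^{-\ell/2}$. Suppose that such a $u$ is $0$-high for the starting vector $e^{-s/\alpha}v'$ but not for $v$. Then $F(G_uv)\ge e^{s/\alpha}-\ee'\ge1$. So $G_u\cdot x\notin A$, while $G_u\cdot x'\in A$. As $\|G_uv'\|\ge1$, it follows that $\dd(G_u\cdot x',\partial A)\le\ee'$. By \eqref{mto}, the probability that such a particle exists is at most
\[
Cr(v)\,\Q_{v'}(\dd(X_k,\partial A)\le\ee')\le Cr(v)\big((\ee')^c+\rho^k/\ee'\big).
\]
Here we used (a) and Lemma \ref{gap}(2) at $t=0$, applied to a Lipschitz majorant of the indicator. All these errors are $O(r(v)n^{-2})$. Dividing by $r(e^{-s/\alpha}v')=r(v)(1+O(\ee))$ gives \eqref{reg}.

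Suppose now that (b) holds. Since $\PP_v(H_k)$ increases with $\|v\|$, we have $q_k(x',y+s)\le e^sq_k(x',y)$. So it suffices to show $|q_k(x,y)-q_k(x',y)|\le C\Theta\ee$. For $y\le n^{1/4}$ both terms are $O(\Theta\ee)$, by \eqref{Q1}. For $y>n^{1/4}$ put $j=\lceil\ell\rceil$. Then \eqref{lin} and \eqref{expm} give $q_k(v)=\Q_v[q_{k-j}(v_j)]+O(\Theta\ee)$, and Lemma \ref{feller} applies.

\smallskip\emph{Step 3: the constant.} Let $\tilde q(x,y)$ be the uniform average of $q_k$ over the product of the ball of radius $e^{-\ell}$ about $x$ with $[y-\ee,y+\ee]$. With $m=n-k$, we have $\tilde q/\Theta\in\mathscr C(m^\kappa)$. By \eqref{reg},
\[
\tilde q(x,y+2\ee)-C\Theta\ee\le q_k(x,y)\le\tilde q(x,y-2\ee)+C\Theta\ee .
\]
Insert these bounds in \eqref{lin}, with $n'=n$, and apply Proposition \ref{cllt} with the barrier moved to $\ell$. Then use the same bounds to return from $\tilde q$ to $q_k$. This translates the kernel by $4\ee$, which changes it by $O(\ee)$ in $L^1$. Thus, for $y\ge\ell$,
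\[
q_n(v)=\iint_{z>0}q_k(x',\ell+z)\big(\phi_m(y-\ell-z)-\phi_m(y-\ell+z)\big)\,\pi(dx')\,dz+O(n^{-1-\delta_0}\log n).
\]
By Taylor's formula the difference in the integrand equals
\[
-2z\phi_n'(y)+O\big(z^3n^{-2}+z(\ell n^{-3/2}+kn^{-2})\big).
\]
By Lemma \ref{crude}, $\int_0^\infty z^j\sup_xq_k(x,z)\,dz\le C_\eta k^{(j-1)/2+\eta}$ for $0\le j\le3$ and every $\eta>0$. Since $|\phi_n'|\le C/n$, we obtain
\begin{equation}\label{ak}
q_n(v)=-2a_k\phi_n'(y)+O(n^{-1-\delta_0/2}),\qquad a_k=\iint_{z>0}z\,q_k(x',z)\,\pi(dx')\,dz .
\end{equation}
The left side does not depend on $k$. Given a large $k$ and $k'\in[k,2k]$, apply \eqref{ak} to both, with $n=\lfloor k^{1/(1-2\delta_0)}\rfloor$ and $y=\sqrt n$. This gives $|a_k-a_{k'}|\le Ck^{-\delta_0/2}$. Hence $a_k=a_\infty+O(k^{-\delta_0/2})$ for some $a_\infty\ge0$. The estimate follows, with $\beta=\delta_0/4$ and $c_A=2a_\infty/(\sigma^3\sqrt{2\pi})$.

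\smallskip\emph{Step 4: positivity.} Let $y=\sqrt n$. Proposition \ref{cllt} with $f=1$ gives $\Q_v(n<\tau_0\le2n)\ge c$. By \eqref{B3} we may add the condition $U_{\tau_0}\ge-b$, for a large fixed $b$. So $\E_vZ_m^b\ge cr(v)/n$ for some $m\in(n,2n]$. Lemma \ref{pair} and the Cauchy--Schwarz inequality give $\PP_v(Z_m^b>0)\ge cr(v)/n$.

Choose $O\subseteq A$ with $\pi(O)>0$ on which $F\ge c\|\cdot\|$; in case (a), choose it open. There is $j$ with $\inf_w\Q_w(X_j\in O)>0$. In case (a) this follows from Proposition \ref{GLP}. In case (b) it follows likewise, since by Lemma \ref{feller} the function $Q_0^i\one_O$ is within $C\rho^i$ of a continuous function. By \eqref{burk} we may add the condition $U_j-U_0\le C$. The sum of $r(v_u)$ over the corresponding descendants of a particle at $w$ has mean at least $cr(w)$. By A2 its second moment is at most $Cr(w)^2$. Hence, for a fixed $l$, every particle with $U\le0$ has an $l$-high descendant $j$ generations later with probability at least $c$. Therefore $q_{m+j}(e^{l/\alpha}v)\ge c/n$, which rules out $c_A=0$.
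\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

We keep $F$ and $A$ as in Section \ref{sectail}, fix $v$, and let $M_n$ be the maximum of $\log F(v_u)$ over $|u|=n$ with $\R v_u\in A$. Put
\[
\vartheta=1+\beta/2,\qquad K_j=\lfloor\exp(\vartheta^j)\rfloor,\qquad J_j=(K_{j+1},K_{j+2}]\cap\mathbb N .
\]
The generations in $J_j$ will be studied conditionally on generation $K=K_j$. Conditioning on an early generation is also the starting point of \cite{ABK}. For $n\le m$ in $J_j$ we have $K^\vartheta\le n\le CK^{\vartheta^2}$ and $m\le Cn^\vartheta$. We consider only large $j$.

\subsection{The derivative martingale}
Let $W_n=\sum_{|u|=n}r(v_u)$ and $D_n=\sum_{|u|=n}r(v_u)U(v_u)$. The truncation below goes back to Biggins and Kyprianou \cite{BK}.

\begin{lemma}\label{deriv}
Almost surely, $D_n$ converges to a finite limit $D$, which is positive on $\mathscr S$. For every $\eta>0$, almost surely, all large $K=K_j$ satisfy $|D_K-D|\le K^{-1/5}$ and
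\begin{equation}\label{good}
W_K\le K^{\eta-1/2},\qquad\sum_{|w|=K}r(v_w)|U(v_w)|^3\le K^{1+\eta}.
\end{equation}
\end{lemma}

\begin{proof}
The nonnegative martingale $W_n$ converges, so it is almost surely bounded. Hence the events $\Omega_b=\{\inf_uU(v_u)\ge-b\}$ increase to an event of probability one. By \eqref{mto}, \eqref{B1}, \eqref{burk} and H\"older's inequality,
\[
\E_v[W_n;\Omega_b]\le Cn^{-1/2},\qquad\E_v\Big[\sum_{|w|=n}r(v_w)|U(v_w)|^3;\Omega_b\Big]\le Cn^{1+\eta/2},
\]
where $C$ depends on $v,b,\eta$. Thus $W_n\to0$, and the Borel--Cantelli lemma gives \eqref{good}.

Put $Y=U+\theta$. Let $\Delta_z$ be the sum of $rY$ over the children of $z$, minus $(rY)(v_z)$. Define
\[
\tilde D_n=(rY)(v)+\sum_{|z|<n}\Delta_z\one_{\{\underline U(z)\ge-b\}} .
\]
By Lemma \ref{gap}(3) the terms of the sum are centred and orthogonal. Since $|rY|\le C\chi(U)$, \eqref{sib} and \eqref{anc} show that $\tilde D_n$ is a martingale bounded in $L^2$, with $\E_v(\tilde D_\infty-\tilde D_n)^2=O(n^{-1/2})$. On $\Omega_b$ we have $\tilde D_n=D_n+O(W_n)$. This gives the convergence of $D_n$ and, by the Borel--Cantelli lemma, the rate.

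Since $W_n\to0$, all $Y(v_u)$ are eventually positive, so $D\ge0$. For the same reason, replacing $v$ by $sv$ multiplies $D$ by $|s|^\alpha$. Take $b=\|\theta\|_\infty$ and $U(v)=b+1$. Particles with $U<-b$ have $Y<0$, and therefore $D\ge\tilde D_\infty$. Now $\E_v\tilde D_\infty\ge c$ and $\E_v\tilde D_\infty^2\le C$, uniformly in the direction of $v$. Hence $\PP_w(D>0)\ge c$ for all $w\ne0$. As $D$ is the sum of the corresponding limits over the subtrees rooted in generation $n$, we get $\PP_v(D>0\mid\mathscr F_n)\ge c$ on $\mathscr S$. L\'evy's zero-one law finishes the proof.
\end{proof}

\subsection{Correlations between generations}
Let $\mathcal G_j\in\mathscr F_K$ be the event that \eqref{good} holds with $\eta=\beta/4$ and that $1/\log K\le D_K\le\log K$. Almost surely on $\mathscr S$, it occurs for all large $j$. Let $\lambda_n\in[n^{-3},3\log n]$ be deterministic. For $n\in J_j$ write $j(n)=j$, and on $\mathcal G_j$ set
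\[
l_n=\log\frac{\lambda_nn^{3/2}}{c_AD_K},\qquad E_n=\{\alpha M_n\ge-l_n\},\qquad p_n=\min(e^{-\lambda_n},1-e^{-\lambda_n}).
\]
For $|w|=K$, let $E_{n,w}$ and $E^b_{n,w}$ be the events $H_{n-K}(l_n)$ and $H^b_{n-K}(l_n)$ for the subtree of $w$, started from $v_w$. Then $E_n=\bigcup_wE_{n,w}$. Under $\PP_j=\PP_v(\cdot\mid\mathscr F_K)$, the events attached to different $w$ are independent.

\begin{lemma}\label{block}
There is $c>0$ such that on $\mathcal G_j$, for all $n,m\in J_j$ and $b\ge0$,
\begin{gather}
\sum_w\PP_j(E_{n,w})=\lambda_n(1+O(n^{-c})),\qquad\max_w\PP_j(E_{n,w})\le n^{-c},\label{e1}\\
\sum_w\PP_j(E_{n,w}\setminus E^b_{n,w})\le C\lambda_n(e^{-b/4}+n^{-c}),\label{e2}\\
\sum_w\PP_j(E^b_{n,w}\cap E^b_{m,w})\le Ce^{2b}(\lambda_n+\lambda_m)(1+|m-n|)^{-5/4}.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
On $\mathcal G_j$ we have $|l_n|\le C\log K$, and $U(v_w)\ge\frac13\log K$ for all $|w|=K$. Also
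\begin{equation}\label{mass}
\sum_wr(v_w)\big(U(v_w)+\log^2K\big)\le2D_K .
\end{equation}
Now $\PP_j(E_{n,w})=e^{l_n}r(v_w)q_{n-K}(e^{l_n/\alpha}v_w)$. By Proposition \ref{tail} and \eqref{good}, the sum over $w$ equals
\[
e^{l_n}(n-K)^{-3/2}\big(c_AD_K+O(n^{1/2-\beta}W_K+K^{1+\eta}/n)\big).
\]
The error inside the bracket is $O(K^{-\beta/4})$, because $\vartheta^2(\frac12-\beta)\le\frac12-\frac\beta2$. This proves the first part of \eqref{e1}. The second part follows from \eqref{Q1} and the lower bound on $U(v_w)$. The bound \eqref{e2} follows from \eqref{Q2} and \eqref{mass}.

For $n\le m$ and $i=m-n+1$, Lemma \ref{pair} and \eqref{mass} bound the left side of \eqref{e3} by $Ce^{2b}(\lambda_n+\lambda_m)(m/(ni))^{3/2}$. Finally $m/(ni)\le1/n+1/i\le Ci^{-1/\vartheta}$, and $\vartheta\le6/5$.
\end{proof}

\begin{proposition}\label{L1}
There is $c_0\in(0,1)$ such that, for every finite set $\mathcal I$ of large integers and with $S=1+\sum_{n\in\mathcal I}p_n$,
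\[
\E_v\Big|\sum_{n\in\mathcal I}\one_{\mathcal G_{j(n)}}\big(\one_{E_n^c}-e^{-\lambda_n}\big)\Big|\le CS^{1-c_0}.
\]
\end{proposition}

\begin{proof}
Splitting the sum at $|n-m|=S$ shows that, for $0<c<1$ and every integer $m$,
\begin{equation}\label{elem}
\sum_{n\in\mathcal I}p_n(1+|n-m|)^{-c}\le CS^{1-c}.
\end{equation}
By \eqref{e1},
\[
\PP_j(E_n^c)=\prod_w(1-\PP_j(E_{n,w}))=e^{-\lambda_n}+O(p_nn^{-c}\log n).
\]
By \eqref{elem} with $m=0$, we may therefore replace $e^{-\lambda_n}$ by $\PP_j(E_n^c)$.

We use two general facts. First, suppose that $T_j$ is $\mathscr F_{K_{j+2}}$-measurable and centred given $\mathscr F_{K_j}$. Separating even and odd $j$ gives $\E(\sum T_j)^2\le2\sum\E T_j^2$. So only covariances within one block $J_j$ matter.

Second, let $(A_w,B_w)$ be independent pairs of events with probabilities at most $1/2$. Let $A'$ and $B'$ be their unions, and $\Lambda=\sum_w\PP(A_w\cap B_w)$. Since
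\[
\PP(A_w^c\cap B_w^c)\le\PP(A_w^c)\PP(B_w^c)\big(1+4\PP(A_w\cap B_w)\big),
\]
taking the product over $w$ gives
\begin{equation}\label{cov}
\Cov(\one_{A'},\one_{B'})\le\min\big\{4\Lambda,\ (1-\PP(A'))(1-\PP(B'))(e^{4\Lambda}-1)\big\}.
\end{equation}
We treat the indices with $\lambda_n\le1$ and those with $\lambda_n>1$ separately.

\emph{Indices with $\lambda_n\le1$.} Here $p_n\asymp\lambda_n$. By \eqref{e2} and \eqref{elem}, replacing $E_n$ by $\bigcup_wE^b_{n,w}$ in the centred sum costs at most $C(e^{-b/4}S+S^{1-c})$ in $L^1$. By \eqref{cov} and \eqref{e3}, the resulting sum has second moment at most $Ce^{2b}S$. Take $e^b=S^{1/4}$.

\emph{Indices with $\lambda_n>1$.} Here $p_n=e^{-\lambda_n}$ and $\PP_j(E_n^c)\le Cp_n$. Let $n,m\in J_j$, $i=1+|m-n|$ and $\lambda=\max(\lambda_n,\lambda_m)$. Use \eqref{e2} and \eqref{e3} with $e^b=\sqrt i$. They show that $\Lambda=\sum_w\PP_j(E_{n,w}\cap E_{m,w})$ satisfies $4\Lambda\le C_1\lambda i^{-c_1}$ for some $c_1\in(0,1)$. We claim that, under $\PP_j$,
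\[
\Cov(\one_{E_n},\one_{E_m})\le C(p_n+p_m)i^{-2}+Cp_np_mi^{-c_1/2}.
\]
If $C_1i^{-c_1}>1/2$, then $i$ is bounded and the covariance is at most $\PP_j(E_n^c)$. Otherwise use \eqref{cov}. When $\lambda\ge4\log i$, it gives $Cp_np_me^{\lambda/2}\le C(p_n+p_m)i^{-2}$. When $\lambda<4\log i$, we have $e^{4\Lambda}-1\le Ci^{-c_1/2}$. This proves the claim. By \eqref{elem}, the centred sum has second moment at most $CS^{2-c_1/2}$.
\end{proof}

\subsection{End of the proof}
Let $\mathcal I$ be any set of large integers, and $S_n=1+\sum_{k\in\mathcal I,\,k\le n}p_k$. We first show that, almost surely on $\mathscr S$,
\begin{equation}\label{as1}
\sum_{k\in\mathcal I,\,k\le n}\one_{\mathcal G_{j(k)}}\big(\one_{E_k^c}-e^{-\lambda_k}\big)=O(S_n^{1-c_0/4}).
\end{equation}
We may assume that all $\lambda_k\le1$, or that all $\lambda_k>1$. In the first case we pass to complements. In either case the sum is, up to sign, a nondecreasing count minus a nondecreasing sequence whose increments are at most $2p_k$. If $S_n$ is bounded, Proposition \ref{L1} shows that the count has bounded mean, and \eqref{as1} follows.

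If $S_n\to\infty$, let $n_i$ be the first $n$ with $S_n\ge i^{4/c_0}$. By Proposition \ref{L1}, the sum at time $n_i$ exceeds $S_{n_i}^{1-c_0/2}$ in modulus with probability $O(i^{-2})$. Moreover $S_{n_{i+1}}-S_{n_i}=O(S_{n_i}^{1-c_0/4})$. The Borel--Cantelli lemma and monotonicity give \eqref{as1}.

Now let $\xi_n=\alpha M_n+\frac32\log n-\log(c_AD)$ and $p(t)=\min(\Gum(t),1-\Gum(t))$. We claim that there is $\delta>0$ such that, for every real sequence $(t_k)$, almost surely on $\mathscr S$,
\begin{equation}\label{as2}
\sum_{k\in\mathcal I,\,k\le n}\big(\one_{\{\xi_k\le t_k\}}-\Gum(t_k)\big)=O\Big(\Big(1+\sum_{k\in\mathcal I,\,k\le n}p(t_k)\Big)^{1-\delta}\Big),
\end{equation}
and that the same holds with $\xi_k<t_k$.

Assume first that $e^{-t_n}\in[n^{-2},2\log n]$. Let $E_n^\pm$ be the events $E_n$ for $\lambda_n^\pm=\exp(-t_n\pm n^{-c})$, with $c>0$ small. By Lemma \ref{deriv}, $\log(D_{K_{j(n)}}/D)=o(n^{-c})$ on $\mathscr S$. So for all large $n$,
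\begin{equation}\label{sand}
\one_{(E_n^+)^c}\le\one_{\{\xi_n<t_n\}}\le\one_{\{\xi_n\le t_n\}}\le\one_{(E_n^-)^c}.
\end{equation}
Also $e^{-\lambda_n^\pm}=\Gum(t_n)+O(p(t_n)n^{-c}\log n)$. Thus \eqref{as2} follows from \eqref{as1} and \eqref{elem}.

For the two extreme choices $t_n=2\log n$ and $t_n=-\log(2\log n)$ we have $p(t_n)\le n^{-2}$. Hence $\xi_n$ eventually lies strictly between these values. For a general sequence, move $t_n$ to the nearest point of $[-\log(2\log n),2\log n]$. This changes only finitely many indicators, and it changes $\Gum(t_n)$ and $p(t_n)$ by at most $n^{-2}$. So \eqref{as2} holds in general.

Finally, the explicit form of $\Gum$ shows that $p(t)\le C_\Delta\Gum(I)$ whenever $t$ is a finite endpoint of an interval $I$ of length at least $\Delta$. Apply \eqref{as2} to the finite right endpoints and to the finite left endpoints of the nonempty $I_k$, and subtract. This proves Theorem \ref{main}. \qed

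\begin{proof}[Proof of Corollary \ref{cor}]
For (1), take $I_{n_k}=(-\infty,s]$ with $s$ rational, and all other $I_n$ empty. For (2), take $I_n=[t_n+\frac32\log n-s,\infty)$ with $s$ rational, and approximate $\log(c_AD^x)$ by $s$ from both sides. For (3), take $I_n=(-\infty,-\log\lambda_n]$. To get \eqref{up} and \eqref{low}, use $t_n=-\frac12\log n+(1\pm\ee)\log\log n$ and $\lambda_n=(1\pm\ee)\log n$.
\end{proof}

\section{Proof of Theorem \ref{norms}}

Let $A=\PP(V)$. The coefficients are covered by Section \ref{secmain}, with $F=|f|/\|f\|$. Now let $\Phi$ be the operator norm or the spectral radius. We use the fact that the relevant matrices in generation $K$ are almost of rank one.

For each particle $w$ choose measurably a unit vector $a_w$ with $\|G_wa_w\|=\|G_w\|$. Then $\|G_w-G_wa_wa_w^\top\|=\omega(G_w)\|G_w\|$. Put $\hat v_w=G_wa_w$ and $F_w(v)=\Phi(va_w^\top)$. Thus $F_w(v)$ is $\|v\|$ or $|\langle a_w,v\rangle|$. With $c_w=c_A(F_w)$, define
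\[
\hat W_K=\sum_{|w|=K}r(\hat v_w),\qquad\hat D_K=\sum_{|w|=K}c_w\,r(\hat v_w)U(\hat v_w).
\]

\emph{Continuity of the constant.} Let two seminorms as in Section \ref{sectail} satisfy $|F-F'|\le e^{-\log^2n}\|\cdot\|$, with $n$ large. Outside an event of probability $Cr(v)n^{-2}$, all $|u|=n$ have $\|v_u\|^\alpha\le n^2$, so that $F'(v_u)\ge e^{1/n}$ implies $F(v_u)\ge1$. Proposition \ref{tail} at $y=\sqrt n$, and symmetry, give
\begin{equation}\label{cont}
|c_A(F)-c_A(F')|\le Cn^{-\beta}.
\end{equation}
By compactness, it follows that $c\le c_w\le C$ for all $w$.

\emph{Convergence of $\hat D_{K_j}$.} For each $w$, some basis vector satisfies $\|G_we_i\|\le\|\hat v_w\|\le\sqrt d\,\|G_we_i\|$. Apply Lemma \ref{deriv} to each $e_i$. Almost surely, for large $K=K_j$, the vectors $\hat v_w$ then satisfy \eqref{good}, and $\sum_w\chi(U(\hat v_w))=O(1)$. Monotonicity of $\chi$ gives $\hat D_K\ge c\sum_w\chi(U(G_we_1))$. Hence $\liminf_j\hat D_{K_j}>0$ on $\mathscr S$.

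Let $K'=K_{j+1}$, write $z=w|K$ for $|w|=K'$, and put
\[
D'=\sum_{|w|=K'}c_z\,r(G_wa_z)U(G_wa_z).
\]
We first compare $D'$ with $\hat D_K$. Condition on $\mathscr F_K$ and suppose $\hat W_K\le K^{-2/5}$. Run the subtree of each $z$ from $\hat v_z$. By Doob's inequality, with probability $1-O(K^{-1/5})$ the total $r$-mass of each later generation stays below $K^{-1/5}$. On this event no particle has $U<0$. Then $D'-\hat D_K$ equals, up to $O(K^{-1/5})$, the sum of the truncated martingale increments of Lemma \ref{deriv}, with $b=0$ and weights $c_z$. By \eqref{sib}, \eqref{anc} and $\psi_i\le(i+1)^{-1}$, the variance of this sum is at most $C\hat W_K\log K$. The Borel--Cantelli lemma gives $D'-\hat D_K=O(K^{-1/10})$.

Next we compare $D'$ with $\hat D_{K'}$. We have
\[
\|G_w-G_wa_za_z^\top\|\le\ee_w:=\|G_wG_z^{-1}\|\,\|G_z\|\,\omega(G_z).
\]
By \eqref{bdd} and Lemma \ref{contr}, $\E\sum_w\ee_w^\alpha\le C\rho^K$. If $\ee_w\le e^{-\sqrt K}\|G_w\|$, then $a_w=\pm a_z+O(e^{-\sqrt K/2})$. By \eqref{cont}, the terms of $w$ in $D'$ and in $\hat D_{K'}$ then differ by at most $CK^{-\beta}\chi(U(\hat v_w))$. For the other $w$, both terms are at most $C\chi(U(\hat v_w))$ in modulus, and the sum of $r(\hat v_w)$ is almost surely $O(e^{-cK})$. By H\"older's inequality and \eqref{good}, these $w$ contribute $O(e^{-cK})$. Altogether $\hat D_{K_{j+1}}-\hat D_{K_j}=O(K_j^{-\beta})$. So $\hat D_{K_j}=D^\Phi+O(K_j^{-\beta})$ for a finite limit $D^\Phi$, which is positive on $\mathscr S$.

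\emph{Conclusion.} Both choices of $\Phi$ satisfy
\[
|\Phi(g)-\Phi(g')|\le C\max(\|g\|,\|g'\|)^{1-1/d}\|g-g'\|^{1/d};
\]
for the spectral radius see \cite[Chapter VIII]{Bha}. For $|u|=n\in J_j$ and $w=u|K$, it follows that
\[
|\Phi(G_u)-F_w(G_ua_w)|\le C\|G_uG_w^{-1}\|\,\|G_w\|\,\omega(G_w)^{1/d}.
\]
By \eqref{bdd}, Lemma \ref{contr} and H\"older's inequality, the sum over $u$ of the $\alpha$-th powers of the right side has mean $O(\rho^K)$. Therefore, almost surely, for all large $n$,
\begin{equation}\label{close}
\Big|\max_{|u|=n}\Phi(G_u)-\max_{|u|=n}F_w(G_ua_w)\Big|\le e^{-cK}.
\end{equation}

Now define the events $E_n$ of Section \ref{secmain} by starting the subtree of each $|w|=K$ from $\hat v_w$ and using the seminorm $F_w$ in it. In the definitions of $\mathcal G_j$ and $l_n$, replace $v_w$ by $\hat v_w$, and both $D_K$ and $c_AD_K$ by $\hat D_K$. The estimates of Section \ref{sectail} are uniform in $F$, and $c\le c_w\le C$. So Lemma \ref{block} holds with the same proof. Proposition \ref{L1} and \eqref{as1} use only that lemma, so they hold too. For a small enough exponent $c$, the inequalities \eqref{sand} follow from $\hat D_K=D^\Phi+O(K^{-\beta})$ and \eqref{close}, because the thresholds $e^{-l_n/\alpha}$ are at least $n^{-C}$. The rest of the proof of Theorem \ref{main} applies unchanged. \qed

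\end{document}
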